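# Bayesian Persuasion without Commitment or Verifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a sender who experiments in secret, reports selectively, and can falsify some of her results. The receiver knows neither how many results she can produce nor how many she can falsify. Given a punishing action, she still obtains her commitment payoff in some equilibrium if no type can falsify as many results as the least productive type can produce. This bound is sharp. For state-independent preferences, we characterize the equilibrium outcomes under every distribution of types; cheap talk, persuasion via weak institutions, and Bayesian persuasion are special cases. For arbitrary preferences, we characterize the equilibrium outcomes when there are many experiments and a fixed fraction can be falsified.

## 1 Introduction

The sender of Kamenica and Gentzkow (2011) is trusted in three ways. She does not experiment in secret, she does not hide results, and she does not invent them. Arieli and Stewart (2025) show that the first two forms of trust can often be withdrawn at no cost to her, provided the third is kept. We ask what she can achieve when all three are withdrawn.

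In our model, the sender privately learns two numbers: the number $k$ of experiments she can run and the number $f$ of results she can falsify. She designs the experiments freely, sees their outcomes, and submits a report of at most $k$ claims. Up to $f$ of the claims may be false, and the receiver cannot check any of them. For instance, a drug manufacturer may run trials at many sites, a few of which are managed by investigators willing to alter their data. The regulator does not know how many trials were run, how many sites are compromised, or which ones they are.

Even a little falsification upsets the equilibrium of Arieli and Stewart. Their receiver acts on a single disclosed result, so a sender who can forge one result can select any action that is used in equilibrium.

Our first theorem shows that the commitment payoff survives nonetheless. Suppose, as they do, that the receiver has a punishing action. Then the commitment outcome is an equilibrium outcome whenever the largest possible $f$ is below the smallest possible $k$. If every sender has at least 100 results, it does not matter that some can falsify 99. If the inequality fails, so does the conclusion, already with two states and two actions.

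Our second theorem describes what happens on both sides of this threshold when the sender has transparent motives, meaning that her preferences do not depend on the state. Let $g(N)$ be the best payoff that a report of at most $N$ claims can bring. A sender of type $(k,f)$ must end up between $g(f)$ and $g(k)$. We show that, apart from the receiver's obedience, this is the *only* restriction on equilibrium outcomes, whatever the joint distribution of $k$ and $f$. One system of inequalities thus covers cheap talk (Lipnowski and Ravid 2020), weak institutions (Lipnowski, Ravid, and Shishkin 2022), full commitment, and the cases in between.

The characterization changes the role of uncertainty about the sender's capacity. With verifiable evidence and transparent motives, the distribution of $k\ge1$ does not affect her best payoff. With falsification it is decisive. If $k$ is known, the ability to falsify all results but one is harmless. If the order of magnitude of $k$ is sufficiently uncertain, the ability to falsify one percent of the results pushes her payoff arbitrarily close to the cheap talk level.

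Our third theorem allows arbitrary preferences and assumes no punishing action. It identifies the limit of the set of equilibrium outcomes when capacity is large and a fixed fraction of results can be falsified. A new force appears here. Altering on the order of $\sqrt{k}$ results is enough to steer $k$ experiments into any event of non-negligible probability. In the limit, therefore, luck in experimentation cannot affect the sender's payoff, which depends only on the state and her capacity.

We use the weak perfect Bayesian equilibrium of Arieli and Stewart. When $f$ is unbounded, however, no report rules out any state, so every such equilibrium also satisfies their refinement that beliefs respect the evidence. Under that refinement, the possibility of fraud can *restore* a commitment payoff that is unattainable with verifiable evidence (Section 5.2).

The closest papers are Arieli and Stewart (2025) and Dai, Fudenberg, and Pei (2026). Both have privately known capacity and fully verifiable results. From the first we take the framework, the punishing action, and the idea of calibrating a repeated experiment to offset the selection of its best outcome. From the second we take the deviation in which a sender imitates a smaller type and spends a spare experiment on learning the state. Unlike these papers, we let the sender describe an outcome vaguely, as in Grossman (1981) and Milgrom (1981). Section 5.3 shows that the commitment payoff survives bounded falsification without this feature. Titova and Zhang (2025) and Ali, Kleiner, and Zhang (2024) obtain commitment payoffs from exogenous verifiable evidence.

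Several papers relax verifiability for a single signal. In Min (2021) and Lipnowski, Ravid, and Shishkin (2022), the sender can rewrite it with some probability. In Guo and Shmaya (2021) and Nguyen and Tan (2021), misreporting is costly. Perez-Richet and Skreta (2022) study costly falsification of a test's input, and Escudé (2025) studies covert learning under a fixed constraint on misreporting. Two ideas that we use have precedents in signaling and screening. Deneckere and Severinov (2022) show that multiplying signals magnifies small obstacles to lying, and Frankel and Kartik (2019) study a privately known ability to manipulate. To our knowledge, the persuasion problem with many endogenous results, an unknown number of which can be forged, has not previously been solved.

## 2 Model

The state $\omega$ lies in a finite set $\Omega$ and is drawn from a full-support prior $p$. The receiver chooses from a finite set $A$. His utility is $u(a,\omega)$ and the sender's is $v(a,\omega)$, both extended linearly to mixed actions $y\in\Delta(A)$. Under transparent motives we write $v(y)$. A mixed action is *rationalizable* if it is a best reply to some belief.

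An *experiment* is a map $\pi:\Omega\to\Delta(\mathbb R)$. A *claim* is a pair $(\pi,B)$, where $B\subseteq\mathbb R$ is a finite union of intervals, possibly degenerate. It asserts that a run of $\pi$ had its outcome in $B$. A *report* is a finite multiset of claims. The empty report is called silence.

The sender's *type* is a pair of integers $(k,f)$ with $k\ge1$ and $0\le f\le k$. It is drawn from a distribution $\nu$, independently of the state, and only she observes it. Let $\underline k$ be the smallest value of $k$, and $\bar f\le\infty$ the supremum of $f$, on the support of $\nu$.

The sender does not observe the state. She runs $k$ experiments in sequence, choosing each after seeing the earlier outcomes. Given the state and the past, the outcome of a run of $\pi$ is drawn from $\pi(\omega)$. She then submits a feasible report. A report is *feasible* if it has at most $k$ claims and all but at most $f$ of them can be matched to distinct runs of which they are true. The receiver sees only the report and then acts. Strategies are measurable and may be mixed.

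**Definition 1.** A *weak perfect Bayesian equilibrium* (wPBE) consists of strategies and receiver beliefs such that each type of sender plays a best reply, beliefs follow Bayes' rule for almost every report sent, and the receiver's response to every report is optimal given his belief.

An *outcome* is a distribution $P\in\Delta(A\times\Omega)$. A *policy* is a random pair $(\omega,y)$ in which $\omega\sim p$ and $y\in\Delta(A)$ is almost surely a best reply to the conditional distribution of $\omega$ given $y$. A policy induces an outcome by drawing the action from $y$. In any wPBE, the state and the receiver's mixed response form a policy.

## 3 Main Results

The sender's *commitment payoff* is her highest expected utility over all policies. Fix an outcome $P^*$ that attains it, and let $\tilde A$ be the set of actions it uses. Each $a\in\tilde A$ is a best reply to $P^*(\cdot\mid a)$.

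**Definition 2** (Arieli and Stewart 2025). A *punishing action* is a rationalizable $x\in\Delta(A)$ with $v(x,\omega)\le v(a,\omega)$ for all $a\in\tilde A$ and $\omega\in\Omega$.

Under transparent motives, the sender's worst action in $\tilde A$ qualifies.

**Theorem 1.** *If $\bar f<\underline k$ and there is a punishing action, then $P^*$ is a wPBE outcome. If $\bar f\ge\underline k$, there is a problem with two states, two actions, and transparent motives in which no wPBE gives the sender her commitment payoff.*

The Appendix contains all proofs. The simplest instance of the theorem is a replication requirement.

**Example 1.** We use the adoption problem of Arieli and Stewart. A product is good or bad with equal probability. The receiver is willing to adopt it when his belief that it is good is at least $3/4$. The sender gets $1$ from adoption and $0$ otherwise. Under commitment, a good product is always adopted and a bad one is adopted with probability $1/3$.

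Let $k=2$, and let $f$ be $0$ or $1$ with equal probability. If one positive result secured adoption, a bad product would be adopted at least half the time. Suppose instead that the receiver requires two positive results from a test that a good product always passes and a bad product passes with probability $\alpha$. The sender runs this test twice, and a bad product is adopted with probability
$$\tfrac12\alpha^2+\tfrac12\left(1-(1-\alpha)^2\right)=\alpha .$$
Setting $\alpha=1/3$ gives the commitment outcome.

The next result places no restriction on $\nu$.

**Theorem 2.** *Suppose the sender has transparent motives. An outcome arises in a wPBE if and only if it is induced by a policy $(\omega,y)$ for which some nondecreasing $g:\{0,1,2,\dots\}\to\mathbb R$ satisfies*
$$\Pr\big(g(i)\le v(y)\le g(j)\ \big|\ \omega\big)\ \ge\ \nu\big(f\ge i,\ k\le j\big)\qquad\text{for all }\omega\text{ and all }0\le i\le j. \tag{1}$$

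The sender's best equilibrium payoff is therefore the value of the Bayesian persuasion problem with the added constraints (1), which are linear in the policy once $g$ is fixed. If the policy gives her only two payoffs, (1) reduces to the existence of a report length $N$ such that
$$\nu(f\ge N)\ \le\ \Pr(\text{the higher payoff}\mid\omega)\ \le\ \nu(k\ge N)\qquad\text{for all }\omega. \tag{2}$$

Three special cases are familiar.

* If $f=0$ for all types, every policy satisfies (1): let $g(0)$ be the lowest payoff and $g(N)$ the highest for $N\ge1$. This is Bayesian persuasion.
* If $k=1$ and $\nu(f=0)=\chi$, then (1) says that the policy's highest payoff has probability at least $1-\chi$ in every state. This is the constraint in Lipnowski, Ravid, and Shishkin (2022). The same holds for any commonly known $k$, with $\chi=\nu(f<k)$.
* If $f=k$ for all types, the sender is left with her cheap talk payoff, as the next corollary shows.

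Let $V(\nu)$ be the supremum of the sender's wPBE payoffs. Let $V_{\rm CT}$ be the largest $t$ such that some policy has $v(y)=t$ almost surely. This is her best cheap talk payoff (Lipnowski and Ravid 2020). Define
$$\delta(\nu)=\max_{N\ge1}\ \nu(f<N\le k).$$
The condition in Theorem 1 is that $\delta(\nu)=1$.

**Corollary 1.** *Under transparent motives, $V(\nu)\ge V_{\rm CT}$ for every $\nu$, and $V(\nu_n)\to V_{\rm CT}$ whenever $\delta(\nu_n)\to0$.*

We now allow arbitrary preferences. Here our characterization is asymptotic. Let $\theta$ have a continuous distribution function $F$ with support $[\underline\theta,\bar\theta]\subset(0,\infty)$. Given a scale $n$ and a fraction $\beta\in(0,1)$, let
$$k=\lceil n\theta\rceil,\qquad f=\lfloor\beta k\rfloor ,$$
and let $\mathcal E_n(\beta)$ be the resulting set of wPBE outcomes.

**Definition 3.** A policy $(\omega,y)$ is *$\beta$-sorted* if it can be defined jointly with a variable $\theta\sim F$, independent of $\omega$, so that for some rationalizable $x$ and some nondecreasing functions $W_\omega:(0,\infty)\to\mathbb R$, almost surely
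$$v(y,\omega)=W_\omega(\theta)\ge v(x,\omega), \tag{3}$$
$$v(y,\omega')\le W_{\omega'}(\theta/\beta)\quad\text{for every }\omega'\in\Omega. \tag{4}$$
Let $\mathcal S(\beta)$ be the set of outcomes induced by $\beta$-sorted policies.

Condition (3) says that, in each state, the sender's payoff is a nondecreasing function of her capacity and is at least her payoff from silence. Condition (4) says that a sender whose capacity is $1/\beta$ times another's, and who can therefore forge the other's entire report, does not wish to do so in any state. The sets $\mathcal S(\beta)$ shrink as $\beta$ grows and always contain an uninformative outcome.

**Theorem 3.** *For arbitrary preferences and every $\beta\in(0,1)$:*

*(a) If $P_n\in\mathcal E_n(\beta)$ for each $n$, then every limit point of $(P_n)$ lies in $\mathcal S(\beta)$.*

*(b) If $P\in\mathcal S(\beta')$ for some $\beta'\in(\beta,1)$, then $P$ is a limit of outcomes $P_n\in\mathcal E_n(\beta)$. If $P$ is induced by a $\beta'$-sorted policy in which $y$ takes finitely many values, then $P\in\mathcal E_n(\beta)$ for all large $n$.*

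*Consequently, for all but countably many $\beta$, the set $\mathcal E_n(\beta)$ converges to $\mathcal S(\beta)$ in Hausdorff distance.*

### 3.1 Outline of the Proofs

All three constructions use one device. The sender repeats an experiment that shows her the state together with a uniform draw from $[0,1)$. Her *score* is $f$ plus her highest draw. For any length $N$ and any cutoffs $d(\omega)\in[0,N]$, we design a report, called a *certificate*, that she can submit exactly when $k\ge N$ and her score is at least $d(\omega)$. The integer part of the cutoff is the number of claims that are certainly false in state $\omega$. The fractional part governs one further claim, whose truth depends on luck. The certificate reads the same in every state, so the receiver learns only that she chose to submit it. Lies occur on the equilibrium path, and their function is to use up the sender's ability to lie.

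When $\bar f<\underline k$, every certificate can have length $\underline k$, and every quantile of the score is an admissible cutoff. In each state, we assign the actions that the sender prefers to the higher scores, in the proportions given by $P^*$. This proves the first part of Theorem 1.

In Theorem 2, better payoffs may require longer certificates. Each type is then confined to an interval of payoffs, with a floor set by $f$ and a ceiling set by $k$, and (1) is the Hall condition for assigning types to payoffs. Not every such assignment is incentive compatible. One of them is: fill the payoffs from the top, giving priority at each step to the eligible types with the largest $f$. This is the greedy rule that Glover (1967) used for matching with intervals, and it is exactly what score cutoffs implement.

The proofs of Theorems 1 and 2 are unchanged if the experiments are chosen simultaneously or if the sender knows the state from the start.

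For Theorem 3(a), one experiment out of many suffices to learn the state, so on average the sender does about as well as an informed sender. A sender with slightly larger $\theta$ has on the order of $n$ additional lies. With them she can reproduce, almost for certain, any result that a smaller type obtains by luck. Together, these facts force (3). For part (b), we discretize a sorted policy and use the gap between $\beta$ and $\beta'$ to absorb the rounding.

## 4 Examples

The first example below shows how the tolerable amount of fraud depends on the uncertainty about capacity. The second has state-dependent preferences.

**Example 2.** Return to the adoption problem, with $f=\lfloor\beta k\rfloor$. Let $k$ be uniform on $\{101,\dots,200\}$. A good product must always be adopted, so (2) requires $N\le101$. The commitment payoff of $2/3$ is thus attainable if and only if $\nu(f\ge101)\le1/3$, which is equivalent to $\beta<101/167$. The sender loses nothing from being known to be able to falsify 60 percent of her results.

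Now let the probability of $k$ be proportional to $1/k$ on $\{1,\dots,L\}$, and fix any $\beta>0$. The event $f<N\le k$ is the event $N\le k<N/\beta$, so
$$\delta(\nu)\le\frac{1+\ln(1/\beta)}{\ln L}.$$
By Corollary 1, the sender's best payoff tends to $V_{\rm CT}=0$ as $L\to\infty$. At $\beta=0$, it equals $2/3$ for every $L$.

**Example 3.** We use the preferences in Example 2 of Arieli and Stewart. States $\omega_0$ and $\omega_1$ are equally likely. Actions $a_0$, $a_1$, and $a_2$ are optimal when the probability of $\omega_1$ lies in $[0,1/3]$, $[1/3,2/3]$, and $[2/3,1]$, respectively. The sender wants the receiver to be wrong: $v(a_0,\omega_1)=v(a_2,\omega_0)=3/2$, and her other payoffs are zero. The unique optimal policy induces $a_0$ at belief $1/3$ and $a_2$ at belief $2/3$. In each state, she gets $3/2$ with probability $1/3$.

Let $\theta$ be uniform on $[1,2]$. For this policy, (3) forces each $W_\omega$ to jump from $0$ to $3/2$ at $\theta=5/3$, and we may take $x=a_1$. Each action used is worth $3/2$ in some state, so (4) holds if and only if $1/\beta\ge5/3$. By Theorem 3, if $\beta<3/5$ the commitment payoff is attained exactly for all large $n$. If $\beta>3/5$, equilibrium payoffs are bounded away from it for all large $n$.

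## 5 Extensions

### 5.1 Senders who cannot experiment

Suppose that the type $(0,0)$, who can only be silent, has probability $\nu_0>0$.

**Proposition 1.** *Theorem 2 continues to hold with one added requirement: some $y_0$ with $v(y_0)=g(0)$ satisfies $\Pr(y=y_0\mid\omega)\ge\nu_0$ for every $\omega$.*

When $f=0$ for all types, the conditions say only that one of the sender's least preferred responses in the policy has probability at least $\nu_0$ in every state. This is the condition in Theorem 2 of Arieli and Stewart.

### 5.2 Beliefs that respect the evidence

Call a state *consistent* with a report if some type in the support of $\nu$ could submit the report with positive probability in that state. A wPBE is a *PBE* if, after each report that has a consistent state, the receiver's belief is supported on the consistent states. Without falsification, this is the refinement of Arieli and Stewart.

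If $f$ is unbounded, every report can be forged outright by some type, so every state is consistent with it. Then wPBE and PBE coincide, and Theorem 2 characterizes the PBE outcomes. If $f$ is bounded, the refinement can eliminate equilibria, and we do not characterize its effect. The next example exhibits both cases.

**Example 4.** We use the leading example of Dai, Fudenberg, and Pei (2026). The state is good or bad with equal probability. The sender's payoff is the action $a\in\{0,2,3\}$. These actions are optimal when the probability of the good state lies in $[0,1/3]$, $[1/3,2/3]$, and $[2/3,1]$, respectively. The unique optimal policy induces action $3$ with probability $2/3$ in the good state and $1/3$ in the bad state, and action $2$ otherwise. Let $\nu(k\ge N)=0.99^{N-1}$ and $f=\lfloor\beta k\rfloor$.

If $\beta=0$, their argument shows that no PBE attains the commitment payoff. Let $U_k$ be the equilibrium payoff of capacity $k$. A sender with capacity $k+1$ can imitate capacity $k$ and use her last experiment to prove that the state is good whenever it is. Hence $U_{k+1}-U_k\ge\Pr(\text{good},a\ne3\mid k)$. Each capacity has probability at most $0.01$ and payoffs lie in $[0,3]$, so $\Pr(\text{good},a\ne3)\le0.03$. The optimal policy requires this probability to be $1/6$.

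If $0<\beta\le1/4$, then
$$\nu(f\ge35)\le0.99^{139}<\tfrac13\qquad\text{and}\qquad\nu(k\ge35)=0.99^{34}>\tfrac23 .$$
Thus (2) holds. Since $f$ is unbounded, the commitment payoff is attained in a PBE. The possibility of fraud removes the sender's ability to prove good news, which was the source of her commitment problem.

### 5.3 Exact outcomes and simultaneous experiments

In the baseline model of Arieli and Stewart, all experiments are chosen at once and each claim names an exact outcome. The commitment payoff survives falsification under these rules as well, given a wider margin between $\bar f$ and $\underline k$.

**Proposition 2.** *Suppose that experiments are chosen simultaneously and that the set in every claim must be a singleton. If there is a punishing action and $\underline k\ge|\tilde A|\,\bar f+2$, then $P^*$ is a wPBE outcome.*

In this equilibrium, the receiver acts on a finding only when it is reported $\bar f+1$ times.

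## Appendix A: Proof of Theorem 1

Label the states by distinct positive integers. Let $\pi^*$ be the experiment whose outcome in state $\omega$ is $\omega+z$, with $z$ uniform on $[0,1)$. If type $(k,f)$ runs $\pi^*$ $k$ times, she learns the state and obtains draws $z_1,\dots,z_k$. Her *score* is
$$X=f+\max_r z_r\in[f,f+1).$$
The triple $(k,f,X)$ is independent of $\omega$, and the distribution function $J$ of $X$ is continuous. The *rank* $R=J(X)$ is therefore uniform on $[0,1]$.

The *certificate* with label $m\in\{1,2,\dots\}$, length $N\ge1$, and cutoffs $d:\Omega\to[0,N]$ is the report $\{(\pi^*,B_1),\dots,(\pi^*,B_N)\}$, where
$$B_\ell=\{-m\}\cup\{\omega+z:\ \omega\in\Omega,\ z\in[0,1),\ z\ge d(\omega)-\ell+1\}.$$
The point $-m$ never occurs as an outcome. It serves only to make certificates with different labels distinct.

A *certificate rule* is a receiver strategy of the following form. There is a family of certificates with distinct labels, finitely many of each length. The receiver answers certificate $m$ with some $y_m$, and every other report with a fixed rationalizable *default* $x$.

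**Lemma 1.** *After running $\pi^*$ $k$ times in state $\omega$, the sender can submit a certificate with length $N$ and cutoffs $d$ if and only if $k\ge N$ and $X\ge d(\omega)$. Against a certificate rule, it is optimal to run $\pi^*$ $k$ times and submit a best feasible report.*

*Proof.* The condition $k\ge N$ is necessary, so assume it. If $f\ge N$, the certificate is feasible and $X\ge N\ge d(\omega)$. Suppose $f<N$. Since $B_1\subseteq\dots\subseteq B_N$, the certificate is feasible if and only if claims $f+1,\dots,N$ can be matched to distinct runs. Claim $f+1$ is true of some run if and only if $X\ge d(\omega)$. In that case $d(\omega)<f+1$, so the later claims are true of every run, and a matching exists.

For the second statement, draw $z_1,\dots,z_k$ in advance. Under any strategy, let the $r$th run of $\pi^*$ use $z_r$. Runs of other experiments make no claim about $\pi^*$ true. Running $\pi^*$ $k$ times therefore gives the largest set of feasible certificates for every realization, and it also reveals the state. The default is always available through silence. ∎

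**Lemma 2.** *Let $x$ be rationalizable, let $y_1,\dots,y_M\in\Delta(A)$, and let $N_1,\dots,N_M$ be positive integers. For each $\omega$, let $m_\omega:[0,1]\to\{1,\dots,M\}$ be a step function. Write $m=m_\omega(R)$ and*
$$\lambda_j(\omega)=\Pr\big(v(y_m,\omega)<v(y_j,\omega)\ \big|\ \omega\big).$$
*Suppose that:*

*(i) each event $\{m=j\}$ has positive probability, and $y_j$ is a best reply conditional on it;*

*(ii) for each $\omega$, $v(y_{m_\omega(r)},\omega)$ is nondecreasing in $r$ and at least $v(x,\omega)$;*

*(iii) $J(N_j)\ge\lambda_j(\omega)$ for all $j$ and $\omega$, and $k\ge N_m$ almost surely.*

*Then the outcome induced by $(\omega,y_m)$ is a wPBE outcome.*

*Proof.* Let $d_j(\omega)=\min\{d\ge0:J(d)\ge\lambda_j(\omega)\}$. By (iii), $d_j(\omega)\le N_j$. Use the certificate rule with lengths $N_j$, cutoffs $d_j$, responses $y_j$, and default $x$. By Lemma 1, certificate $j$ is feasible if and only if $k\ge N_j$ and $R\ge\lambda_j(\omega)$.

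Consider a sender with rank $R$ in state $\omega$. By (ii), only ranks below $R$ are assigned a strictly lower payoff than she is. Thus $R\ge\lambda_m(\omega)$, and certificate $m$ is almost surely feasible. If $v(y_j,\omega)>v(y_m,\omega)$, then all ranks up to $R$ are assigned less than $v(y_j,\omega)$, so $\lambda_j(\omega)\ge R$. Certificate $j$ is then infeasible, except on the null event $R=\lambda_j(\omega)$. The default is no better than $y_m$, by (ii).

Submitting certificate $m$ is therefore almost surely optimal. By (i), the receiver's responses to certificates are optimal under Bayes' rule. After any other report, give him a belief at which $x$ is optimal. ∎

**Proof of Theorem 1.** Suppose $\bar f<\underline k$, and let $x$ be a punishing action. Let $y_1,\dots,y_M$ be the actions in $\tilde A$, and set every $N_j=\underline k$. For each $\omega$, define $m_\omega$ by dividing $[0,1]$ into intervals of lengths $P^*(y_j\mid\omega)$, arranged in increasing order of $v(y_j,\omega)$. Conditions (i) and (ii) of Lemma 2 hold. Condition (iii) holds because $k\ge\underline k$ and because $X<\bar f+1\le\underline k$ implies $J(\underline k)=1$. Hence $P^*$ is a wPBE outcome.

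Now suppose $\bar f\ge\underline k$, and choose $0<\gamma<\nu(f\ge\underline k)$. Take the adoption problem with threshold belief $1/(1+\gamma)$. The commitment payoff requires adoption with probability $1$ in the good state and $\gamma$ in the bad state. In a wPBE with this outcome, a type with capacity $\underline k$ obtains adoption almost surely in the good state. Some report of at most $\underline k$ claims must therefore lead to certain adoption. Every type with $f\ge\underline k$ can always submit that report. The probability of adoption in the bad state is thus at least $\nu(f\ge\underline k)>\gamma$, a contradiction. ∎

## Appendix B: Proofs of Theorem 2 and Corollary 1

The following lemma carries out the greedy assignment in one state.

**Lemma 3.** *Let $(h_i)_{i\ge1}$ be a finite or infinite probability vector, with tails $G_i=\sum_{l\ge i}h_l$. Let $0=N_1<N_2\le N_3\le\cdots$ be integers, with $N_i\to\infty$ in the infinite case. Suppose that, for all indices $i$ and all $j>i$,*
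$$G_i\ge\nu(f\ge N_i)\qquad\text{and}\qquad G_i-G_j\ge\nu(f\ge N_i,\ k<N_j). \tag{5}$$
*Then there are cutoffs $d_i\in[0,N_i]$, $i\ge2$, such that for every $i\ge2$ the event*
$$E_i=\bigcup_{l\ge i}\{k\ge N_l,\ X\ge d_l\}$$
*has probability $G_i$.*

*Proof.* Fix an index $M\ge2$. We first prove the claim for $2\le i\le M$, with the unions restricted to $l\le M$. Set $E_{M+1}=\varnothing$ and proceed downward. Given $d_{i+1},\dots,d_M$, let
$$\phi(d)=\Pr\big(E_{i+1}\cup\{k\ge N_i,\ X\ge d\}\big).$$
This function is continuous because $X$ has no atoms. It suffices to show that $\phi(0)\ge G_i\ge\phi(N_i)$.

Applying (5) to the pair $(1,i)$ gives $1-G_i\ge\nu(k<N_i)$. Hence $\phi(0)\ge\nu(k\ge N_i)\ge G_i$.

Next, $X\ge N_i$ is equivalent to $f\ge N_i$, which implies $k\ge N_i$. Thus $\phi(N_i)=\Pr(E_{i+1}\cup\{f\ge N_i\})$. If $d_l\ge N_i$ for every $l$ with $i<l\le M$, then $E_{i+1}\subseteq\{f\ge N_i\}$, and $\phi(N_i)=\nu(f\ge N_i)\le G_i$.

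Otherwise, let $j$ be the smallest index above $i$ with $d_j<N_i$. The sets in the union with $i<l<j$ lie in $\{f\ge N_i\}$. Moreover, $\{f\ge N_i,\ k\ge N_j\}\subseteq E_j$, because $d_j<N_i$. Therefore
$$E_{i+1}\cup\{f\ge N_i\}\ \subseteq\ E_j\cup\{f\ge N_i,\ k<N_j\},$$
and (5) gives $\phi(N_i)\le G_j+(G_i-G_j)=G_i$. This completes the induction and proves the finite case.

In the infinite case, let $M\to\infty$ along a subsequence on which every cutoff converges. For each type, only finitely many $l$ have $N_l\le k$, and almost surely $X$ differs from all the limiting cutoffs. The indicator of each $E_i$ therefore converges almost surely. The limiting event has probability $G_i$ by bounded convergence. ∎

**Proof of Theorem 2.** *Necessity.* Given a wPBE, let $g(N)$ be the supremum of the sender's payoffs from reports of at most $N$ claims. Type $(k,f)$ can always submit any report of at most $f$ claims, and can never submit more than $k$ claims. Hence, almost surely,
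$$g(f)\le v(y)\le g(k). \tag{6}$$
Since the type is independent of the state, (1) follows.

*Sufficiency.* Take a policy and a function $g$ satisfying (1).

*Step 1: reduction to countably many responses.* Taking $i=0$ and $j\to\infty$ in (1) shows that $v(y)$ almost surely lies in $\bigcup_j[g(0),g(j)]$. Partition this set into *cells*: the points $g(N)$ and the nonempty open intervals $(g(N),g(N+1))$.

Let $q$ be the posterior given $y$, and let $q\otimes y$ be the matrix with entries $q(\omega)y(a)$. Fix a cell $C$ of positive probability. The mean of a bounded random vector lies in the convex hull of any set that contains the vector almost surely. Hence $\mathbb E[q\otimes y\mid v(y)\in C]$ is a finite convex combination of matrices $q'\otimes y'$ in which $y'$ is a best reply to $q'$ and $v(y')\in C$. Replace the policy on $C$ by this combination, pooling pairs with the same $y'$.

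Doing so for every cell preserves obedience, the outcome, and the probability of each cell in each state. It therefore preserves (1). Now, for each $N$, only finitely many values of $y$ have $v(y)\le g(N)$.

*Step 2: cutoffs.* The payoffs that occur can be listed as $t_1<t_2<\cdots$. Set $N_1=0$ and $N_i=\min\{N:g(N)\ge t_i\}$ for $i\ge2$. Then $N_i\ge1$ for $i\ge2$, since $t_i>t_1\ge g(0)$. Only finitely many $N_i$ lie below any bound.

Fix $\omega$, and let $h_i=\Pr(v(y)=t_i\mid\omega)$. We check (5). Any payoff that occurs and is at least $g(N_i)$ is at least $t_i$. Applying (1) with lower index $N_i$, and letting the upper index tend to infinity, gives the first inequality. The second is trivial if $N_j=N_i$, because $f\le k$. If $N_j>N_i$, then $g(N_j-1)<t_j$. The only occurring payoffs in $[g(N_i),g(N_j-1)]$ are then among $t_i,\dots,t_{j-1}$, and (1) gives the second inequality. Let $d_i(\omega)$ be the cutoffs from Lemma 3.

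*Step 3: equilibrium.* Give each value of $y$ its own certificate, to which the receiver responds with that value. If $v(y)=t_1$, the certificate has length $1$ and cutoffs $0$. If $v(y)=t_i$ with $i\ge2$, it has length $N_i$ and cutoffs $d_i$. The default is any value of $y$ with payoff $t_1$.

Let the sender run $\pi^*$ $k$ times. By Lemmas 1 and 3, her best feasible payoff in state $\omega$ is $t_i$ with probability $h_i$, and all certificates with that payoff are then feasible. Let her choose among them with probabilities $\Pr(y\mid\omega,\ v(y)=t_i)$. This is a best reply by Lemma 1, and it reproduces the policy. The receiver's responses to certificates are therefore optimal under Bayes' rule. After other reports, give him a belief at which the default is optimal. ∎

**Proof of Corollary 1.** A policy with constant payoff satisfies (1) with constant $g$. Thus $V(\nu)\ge V_{\rm CT}$.

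Consider any wPBE and any $t$. If $g$ never exceeds $t$, then (6) gives $\Pr(v(y)>t\mid\omega)=0$ in every state. Otherwise, let $N$ be the least integer with $g(N)>t$. By (6),
$$\nu(f\ge N)\le\Pr(v(y)>t\mid\omega)\le\nu(k\ge N).$$
The distribution functions of $v(y)$ in any two states thus differ by at most $\delta(\nu)$.

Now take equilibrium policies for $\nu_n$ whose payoffs approach $\limsup_n V(\nu_n)$, and pass to a weak limit along a subsequence. Obedience is preserved, since it is equivalent to
$$\mathbb E\big[\psi(y)\big(u(y,\omega)-u(a,\omega)\big)\big]\ge0\quad\text{for all }a\in A\text{ and all continuous }\psi\ge0. \tag{7}$$
In the limit, $v(y)$ is independent of $\omega$. Conditioning on $v(y)=t$ therefore gives, for almost every $t$, a policy with prior $p$ and constant payoff $t$. So $v(y)\le V_{\rm CT}$ almost surely, and $\limsup_nV(\nu_n)\le V_{\rm CT}$. ∎

## Appendix C: Proof of Theorem 3

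Normalize $v$ to take values in $[0,1]$. The next lemma is the coupling of Marton (1986), carried out in real time. Etesami, Mahloujifar, and Mahmoody (2020) prove closely related bounds for online tampering.

**Lemma 4.** *Fix a state and a pure rule for choosing $k$ experiments sequentially. Suppose that, in this state, the sequence of outcomes lies in a set $D$ with probability at least $\eta>0$. Then the sender can run $k$ experiments and keep a record $(\tilde s_1,\dots,\tilde s_k)$ such that, in this state:*

*(i) the record lies in $D$ almost surely;*

*(ii) her $r$th experiment is the one that the rule prescribes after $\tilde s_1,\dots,\tilde s_{r-1}$;*

*(iii) the expected number of entries that differ from the true outcomes is at most $\sqrt{(k/2)\ln(1/\eta)}$.*

*Proof.* Let $\mu$ be the law of the outcome sequence, and let $\mu'=\mu(\cdot\mid D)$. Let $\mu_r$ and $\mu'_r$ be their conditional laws for entry $r$, given the record so far. At step $r$, the sender runs the prescribed experiment, whose true outcome $s_r$ has law $\mu_r$. She then draws $\tilde s_r$ given $s_r$ from the maximal coupling of $\mu_r$ and $\mu'_r$. The record has law $\mu'$, so (i) and (ii) hold.

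The conditional probability that $\tilde s_r\ne s_r$ is the total variation distance between $\mu_r$ and $\mu'_r$. By Pinsker's inequality, Jensen's inequality, and the chain rule for relative entropy, the expected number of changes is at most
$$\sum_{r=1}^k\mathbb E_{\mu'}\sqrt{\tfrac12\mathrm{KL}(\mu'_r\Vert\mu_r)}\ \le\ \sqrt{\tfrac k2\,\mathrm{KL}(\mu'\Vert\mu)}\ =\ \sqrt{\tfrac k2\ln\tfrac1{\mu(D)}}.\qquad∎$$

**Proof of part (a).** Consider equilibria whose outcomes converge to $P$ along a subsequence. For every $k\ge1$, let $w^n_\omega(k)$ be the supremum, over all strategies of type $(k,\lfloor\beta k\rfloor)$, of her expected payoff conditional on $\omega$ against the $n$th receiver strategy. This is nondecreasing in $k$. Set $W^n_\omega(\theta)=w^n_\omega(\lceil n\theta\rceil)$ for $\theta>0$.

By Helly's selection theorem and compactness, we can pass to a further subsequence along which:

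* each $W^n_\omega$ converges pointwise to a nondecreasing function $W_\omega$;
* the response to silence converges to a rationalizable $x$;
* the equilibrium law of $(\omega,\theta,y)$ converges weakly.

Under the limit law, $\theta\sim F$ is independent of $\omega$. By (7), $(\omega,y)$ is a policy, and it induces $P$. Since silence is always feasible, $W_\omega\ge v(x,\omega)$ everywhere.

*Step 1: a lower bound on the average payoff.* A sender with capacity $k\ge2$ can learn the state with her first experiment and then follow any strategy of capacity $k-1$. Her equilibrium payoff is therefore at least $\sum_\omega p_\omega w^n_\omega(k-1)$. For any $\varepsilon\in(0,\underline\theta)$ and large $n$, the ex ante payoff is thus at least $\mathbb E\,W^n_\omega(\theta-\varepsilon)$. Let $n\to\infty$ and then $\varepsilon\to0$. A monotone function has countably many discontinuities and $F$ has no atoms, so under the limit law
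$$\mathbb E\,v(y,\omega)\ge\mathbb E\,W_\omega(\theta). \tag{8}$$

*Step 2: pointwise upper bounds.* Let $(\omega^\circ,\theta^\circ,y^\circ)$ be in the support of the limit law. We claim that
$$W_{\omega^\circ}(t)\ge v(y^\circ,\omega^\circ)\quad\text{for all }t>\theta^\circ, \tag{9}$$
$$W_{\omega'}(t)\ge v(y^\circ,\omega')\quad\text{for all }\omega'\text{ and all }t>\theta^\circ/\beta. \tag{10}$$

Fix $\theta'>\theta^\circ$ and $\varepsilon>0$. Call a report *good* if the response to it is at $\ell^1$ distance less than $\varepsilon$ from $y^\circ$. By weak convergence, there is $\eta>0$ such that, for all large $n$, the event that $\omega=\omega^\circ$, $\theta<\theta'$, and the report is good has probability at least $\eta$. Hence some capacity $k'\le\lceil n\theta'\rceil$ has a pure strategy that produces a good report with probability at least $\eta$ in state $\omega^\circ$.

If $\beta t>\theta'$, then for large $n$ a sender with capacity $\lceil nt\rceil$ can forge a good report outright in any state. Thus $W_{\omega'}(t)\ge v(y^\circ,\omega')-\varepsilon$. As $\theta'$ and $\varepsilon$ are arbitrary, (10) follows.

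If $t>\theta'$, then for large $n$ a sender with capacity $\lceil nt\rceil$ can make at least $\beta n(t-\theta')/2$ more false claims than one with capacity $k'$. Let her apply Lemma 4 to the pure strategy above, with $D$ the set of outcome sequences that lead to a good report. The report prescribed for her record is good. Each altered entry adds at most one false claim to it, and the expected number of altered entries is $O(\sqrt n)$. By Markov's inequality, the report is feasible with probability tending to one. She submits it when it is feasible and is silent otherwise. Thus $W_{\omega^\circ}(t)\ge v(y^\circ,\omega^\circ)-\varepsilon$, and (9) follows.

*Step 3: conclusion.* Almost surely, $\theta$ and $\theta/\beta$ are continuity points of every $W_{\omega'}$. So (10) gives (4), and (9) gives $v(y,\omega)\le W_\omega(\theta)$ almost surely. By (8), the last inequality is almost surely an equality. This proves (3), and $P\in\mathcal S(\beta)$. ∎

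**Proof of part (b).** Let $(\omega,\theta,y)$, $x$, and $(W_\omega)$ satisfy Definition 3 for $\beta'$ and induce $P$. Fix $\varepsilon>0$. Choose $\kappa>1$ with $\kappa^3\beta<\beta'$, and a grid $\underline\theta=\theta_0<\dots<\theta_L=\bar\theta$ with $\theta_l\le\kappa\theta_{l-1}$ for each $l$.

*Step 1: finitely many responses.* Partition $\Delta(A)$ into finitely many Borel cells of diameter at most $\varepsilon$. Choose them so that the following are constant on each cell: the support of $y$, and the signs (negative, zero, or positive) of all the numbers $v(y,\omega)-v(x,\omega)$ and $v(y,\omega)-W_\omega(\theta_l)$.

Number the cells of positive probability $1,\dots,M$, and pick a point $y_j$ in cell $j$. If $y$ takes finitely many values, put them in separate cells and pick those values. Every action in the common support of cell $j$ is optimal given almost every $y$ in the cell, so $y_j$ is a best reply conditional on the cell. Replacing $y$ by its representative gives an outcome $P^\varepsilon$ within $\varepsilon$ of $P$, with $P^\varepsilon=P$ in the finite case. It suffices to show that $P^\varepsilon\in\mathcal E_n(\beta)$ for all large $n$.

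*Step 2: sorting.* For each $\omega$ and $l$, divide $[\theta_{l-1},\theta_l)$ into consecutive half-open subintervals. Use one subinterval for each cell $j$ such that
$$\Pr\big(\text{cell }j,\ \theta\in[\theta_{l-1},\theta_l)\mid\omega\big)>0,$$
give it that $F$-measure, and arrange the subintervals in increasing order of $v(y_j,\omega)$. Add the point $\bar\theta$ to the last subinterval. Let $\hat m_\omega(t)$ be the cell assigned to $t$, and set $m_\omega=\hat m_\omega\circ F^{-1}$. This preserves the joint law of the state and the cell, so condition (i) of Lemma 2 holds.

By (3) and the choice of cells, every cell $j$ assigned within $[\theta_{l-1},\theta_l)$ in state $\omega$ satisfies
$$v(y_j,\omega)\ge v(x,\omega)\qquad\text{and}\qquad W_\omega(\theta_{l-1})\le v(y_j,\omega)\le W_\omega(\theta_l). \tag{11}$$
Hence condition (ii) holds as well.

Let $c_j\ge\underline\theta$ be the essential infimum of $\theta$ on cell $j$ under the original joint law. If cell $j$ is assigned within $[\theta_{l-1},\theta_l)$, then $c_j\le\theta_l\le\kappa\theta_{l-1}$. Thus
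$$\hat m_\omega(t)=j\quad\Longrightarrow\quad t\ge c_j/\kappa. \tag{12}$$
We also claim that, for all $j$ and $\omega$,
$$\lambda_j(\omega)\le F(\kappa c_j/\beta'). \tag{13}$$
If $c_j/\beta'\ge\theta_{L-1}$, the right side equals one. Otherwise, take $l<L$ with $\theta_{l-1}\le c_j/\beta'<\theta_l$. With positive probability, $y$ lies in cell $j$ and $\theta/\beta'<\theta_l$. By (4), some point of the cell has $v(y,\omega)\le W_\omega(\theta_l)$, and so $y_j$ does too. By (11), every $t\ge\theta_l$ is assigned a payoff of at least $W_\omega(\theta_l)$. Hence $\lambda_j(\omega)\le F(\theta_l)\le F(\kappa c_j/\beta')$.

*Step 3: lengths.* Set $N_j=\lceil nc_j/\kappa^2\rceil$. In the game at scale $n$, the score satisfies $\beta n\theta-1\le X\le\beta n\theta+2$. Therefore
$$F\Big(\frac{d-2}{\beta n}\Big)\le J(d)\le F\Big(\frac{d+1}{\beta n}\Big)\qquad\text{for all }d. \tag{14}$$
Since $\kappa^3\beta<\beta'$, we have $(N_j-2)/(\beta n)\ge\kappa c_j/\beta'$ for large $n$. By (13) and (14), $J(N_j)\ge\lambda_j(\omega)$.

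The upper bounds on $X$ and $J$ also give $F^{-1}(R)\le\theta+3/(\beta n)$. By (12), a sender with $m_\omega(R)=j$ has
$$k\ge n\theta\ge nc_j/\kappa-3/\beta,$$
which is at least $N_j$ for large $n$. Condition (iii) of Lemma 2 holds, so $P^\varepsilon\in\mathcal E_n(\beta)$. ∎

**Proof of the final statement.** For each $Z$ in a countable dense subset of $\Delta(A\times\Omega)$, the function $\beta\mapsto\operatorname{dist}(Z,\mathcal S(\beta))$ is nondecreasing. Outside a countable set of $\beta$, all these functions are continuous. Fix such a $\beta$.

For $P\in\mathcal S(\beta)$, approximating $P$ by points $Z$ shows that $\operatorname{dist}(P,\mathcal S(\beta'))\to0$ as $\beta'\downarrow\beta$. By part (b), $\operatorname{dist}(P,\mathcal E_n(\beta))\to0$. This convergence is uniform on the bounded set $\mathcal S(\beta)$, because distance functions are 1-Lipschitz. Conversely, part (a) and compactness give $\sup_{P\in\mathcal E_n(\beta)}\operatorname{dist}(P,\mathcal S(\beta))\to0$. ∎

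## Appendix D: Proofs of Propositions 1 and 2

**Proof of Proposition 1.** For necessity, (6) holds as before, and we take $y_0$ to be the response to silence.

For sufficiency, follow the proof of Theorem 2, leaving the event $y=y_0$ untouched in Step 1. Then $t_1=g(0)=v(y_0)$. Give type $(0,0)$ a notional score that is uniform on $[0,1)$. Step 2 is unchanged, and this type belongs to none of the events $E_i$.

In Step 3, make $y_0$ the default and use silence in place of its certificate. In state $\omega$, the senders whose best feasible payoff is $t_1$ have mass $h_1$. Of these, mass $\nu_0$ must be silent, and the others can induce any response with payoff $t_1$. Since $\Pr(y=y_0\mid\omega)\ge\nu_0$, the others can be divided so as to reproduce the policy. ∎

**Proof of Proposition 2.** We combine replication with a variant of the fixed point argument of Arieli and Stewart (2025). Write $\tilde A=\{a_1,\dots,a_M\}$ and $Q^*_{\omega j}=P^*(a_j\mid\omega)$. Let $\mathcal Q$ be the set of row-stochastic matrices of this size. For $Q\in\mathcal Q$, let $\pi_Q$ be the experiment that yields outcome $j$ with probability $Q_{\omega j}$ in state $\omega$. Let $T_j$ be the report consisting of $\bar f+1$ copies of $(\pi_Q,\{j\})$. The receiver answers $T_j$ with $a_j$, and every other report with the punishing action.

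Call a sender strategy *simple* if it runs either $k$ copies of $\pi_Q$, or $k-1$ copies and one fully revealing experiment, and then submits some feasible $T_j$. Such a report always exists. There are at least $M\bar f+1$ runs of $\pi_Q$, so some outcome occurs at least $\bar f+1$ times.

Some simple strategy is optimal among all strategies. Indeed, the punishing action is never better than a feasible $T_j$. Experiments other than $\pi_Q$ thus serve only to inform the sender, and they can be replaced by one fully revealing experiment and further copies of $\pi_Q$.

Let $C(Q)\subseteq\mathcal Q$ be the set of matrices of action probabilities, conditional on the state, that result when every type mixes over optimal simple strategies. Each type has finitely many pure simple strategies, whose payoffs and action probabilities are continuous in $Q$. The correspondence for each type therefore has nonempty convex values and a closed graph. Averaging over the countably many types preserves these properties, by a diagonal argument and bounded convergence. Moreover, a feasible $T_j$ contains at least one true claim, so
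$$Q'\in C(Q)\ \text{ and }\ Q_{\omega j}=0\quad\Longrightarrow\quad Q'_{\omega j}=0. \tag{15}$$

By Kakutani's theorem on $\mathcal Q\times\mathcal Q$, there is a pair $(Q,Q')$ with
$$Q'\in C(Q)\qquad\text{and}\qquad Q\in\arg\max_{\hat Q\in\mathcal Q}\ \sum_{\omega,j}\hat Q_{\omega j}\,(Q^*_{\omega j}-Q'_{\omega j}).$$
Suppose that $Q'$ and $Q^*$ differ in row $\omega$. Then the set $I=\{j:Q^*_{\omega j}>Q'_{\omega j}\}$ is nonempty, and row $\omega$ of $Q$ is supported on $I$. By (15), so is row $\omega$ of $Q'$. This gives
$$1=\sum_{j\in I}Q'_{\omega j}<\sum_{j\in I}Q^*_{\omega j}\le1,$$
a contradiction. Hence $Q'=Q^*$.

The sender thus has a best reply that induces $P^*$. The receiver's belief after $T_j$ is $P^*(\cdot\mid a_j)$, at which $a_j$ is optimal. After every other report, give him a belief at which the punishing action is optimal. ∎

## References

Ali, S. N., A. Kleiner, and K. Zhang (2024). "From Design to Disclosure." arXiv:2411.03608.

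Arieli, I. and C. Stewart (2025). "Bayesian Persuasion without Commitment." arXiv:2511.18662.

Dai, Y., D. Fudenberg, and H. Pei (2026). "Bayesian Persuasion with Selective Disclosure." arXiv:2601.05914.

Deneckere, R. and S. Severinov (2022). "Signalling, Screening and Costly Misrepresentation." *Canadian Journal of Economics* 55.

Escudé, M. (2025). "Covert Learning and Disclosure." arXiv:2304.02989.

Etesami, O., S. Mahloujifar, and M. Mahmoody (2020). "Computational Concentration of Measure: Optimal Bounds, Reductions, and More." *Proceedings of SODA*. arXiv:1907.05401.

Frankel, A. and N. Kartik (2019). "Muddled Information." *Journal of Political Economy* 127.

Glover, F. (1967). "Maximum Matching in a Convex Bipartite Graph." *Naval Research Logistics Quarterly* 14.

Grossman, S. J. (1981). "The Informational Role of Warranties and Private Disclosure about Product Quality." *Journal of Law and Economics* 24.

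Guo, Y. and E. Shmaya (2021). "Costly Miscalibration." *Theoretical Economics* 16.

Kamenica, E. and M. Gentzkow (2011). "Bayesian Persuasion." *American Economic Review* 101.

Lipnowski, E. and D. Ravid (2020). "Cheap Talk with Transparent Motives." *Econometrica* 88.

Lipnowski, E., D. Ravid, and D. Shishkin (2022). "Persuasion via Weak Institutions." *Journal of Political Economy* 130.

Marton, K. (1986). "A Simple Proof of the Blowing-Up Lemma." *IEEE Transactions on Information Theory* 32.

Milgrom, P. R. (1981). "Good News and Bad News: Representation Theorems and Applications." *Bell Journal of Economics* 12.

Min, D. (2021). "Bayesian Persuasion under Partial Commitment." *Economic Theory* 72.

Nguyen, A. and T. Y. Tan (2021). "Bayesian Persuasion with Costly Messages." *Journal of Economic Theory* 193.

Perez-Richet, E. and V. Skreta (2022). "Test Design under Falsification." *Econometrica* 90.

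Titova, M. and K. Zhang (2025). "Persuasion with Verifiable Information." *Journal of Economic Theory* 230.
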